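# The largest zero gaps of $L$-functions are dense in an interval

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bober, Conrey, Farmer, Fujii, Koutsoliotas, Lemurell, Rubinstein and Yoshida asked which numbers can be approximated by the largest gap between zeros of an automorphic $L$-function. Assuming the Generalized Riemann Hypothesis, as they did, we show that every sufficiently small positive number can. The first zeros of normalized $L$-functions are also dense in an interval. We construct probability measures on cusp forms for $GL_n$, with $n$ large, under which there is a gap at the central point, and show that gaps cannot close abruptly as the conductor grows.

## 1. Introduction

Under the Generalized Riemann Hypothesis (GRH), the nontrivial zeros of an $L$-function are given by their ordinates $\cdots\le\gamma_{-1}<0\le\gamma_1\le\cdots$. Consecutive ordinates approach each other at large height, so every $L$-function has a largest gap.

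Miller [M] compared the first zero $\gamma_1$ of $L$-functions of real archimedean type with that of $\zeta(s)$. Bober et al. [B+] bounded the gaps of general $L$-functions by $45.33$ and gave a numerical example with a gap of $28.99$. Their Question 2.3 asks whether every positive number below the supremum of all gaps is approximated by largest gaps. They also suggested that, if $L$-functions are ordered by first zero, there may be infinitely many between any two.

These are questions about large degree. In bounded degree the gaps tend to zero as the analytic conductor grows [CCM], and only finitely many normalized $L$-functions have bounded analytic conductor [Br]. So there the only limit point is $0$. Assuming GRH, we prove that for an absolute constant $u_0>0$:

- The largest gaps of $L$-functions are dense in $(0,u_0)$.
- The first zeros of normalized $L$-functions are dense in $(0,u_0)$.

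In Sarnak's language, these "bass note spectra" contain an interval. Analogous theorems for regular graphs [AW] and arithmetic surfaces [Ma] are proved by changing a graph or a cover in small steps. No such operation is known for cusp forms, so we move a probability measure instead.

The theorems are stated in the next section, and Section 3 concerns Whittaker functions. In Section 4 we evaluate the $2k$th moment of a family of degree $2k+1$, uniformly in $k$. The main term is the one predicted in [CFKRS], whose resemblance to the constant term of an Eisenstein series was noticed by Beineke and Bump [BB]. Related averages, in fixed degree and with a cuspidal twist, are due to Tsuzuki [T] and to Jana and Nunes [JN]. In Section 5 we study the main term with two devices from random matrix theory: Gaussian linearization of a pair interaction [GV] and loop equations [Jo]. In Section 6 we produce a gap from the moments, in the tradition of Hall [Ha], and follow it by analytic continuation in the logarithm of the conductor. That last step is akin to the polynomial method of [CGTV].

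## 2. $L$-functions

An *$L$-function of degree $n$* is the standard $L$-function of a unitary cuspidal automorphic representation $\pi$ of $GL_n$ over $\mathbb Q$. We write $Q$ for its conductor and
$$L_\infty(s,\mu)=\prod_{j=1}^n\Gamma_{\mathbb R}(s+\mu_j),\qquad \Gamma_{\mathbb R}(s)=\pi^{-s/2}\Gamma(s/2),$$
for its gamma factor. Following [B+], it is *normalized* if $\sum\Im\mu_j=0$.

**Theorem 2.1.** *Assume GRH. There is an absolute constant $u_0>0$ with the following property. If $0<a<b\le u_0$, then for every sufficiently large odd $n$ there is an $L$-function of degree $n$ whose largest gap lies in $[a,b]$.*

**Theorem 2.2.** *With the same hypotheses, for every sufficiently large odd $n$ there is a normalized $L$-function of degree $n$ with $\gamma_1\in[a,b]$.*

Thus Question 2.3 of [B+] has the answer yes for all $u\le u_0$. Also, between two normalized $L$-functions with distinct first zeros below $u_0$ there are infinitely many others. The constant $u_0$ is small, and we prove nothing about larger $u$. The Ramanujan conjecture is not assumed. GRH is used only in the next lemma and in Sections 6.2 and 6.3.

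**Lemma 2.3.** *Assume GRH and $n\ge2$. For each $a>0$ there is $K(a)$ such that, if no ordinate lies in $[t-a/2,t+a/2]$, then*
$$\log Q+\sum_j\log(1+|\mu_j+it|)\le K(a)n .$$

*Proof.* As in [B+], apply the explicit formula to a Selberg minorant $f$ of the interval, with $\hat f$ compactly supported and $\int f=a/2$. The sum over zeros is at most $0$. By the Jacquet–Shalika bounds on the local parameters, the primes contribute $O_a(n)$, and the remaining terms equal $a/4\pi$ times the displayed left side, plus $O_a(n)$. ∎

From now on $n=2k+1$ is large, and $\mathcal C(\mu)=\prod_j(1+|\mu_j|)$. We fix three absolute constants, in this order: a large even integer $B$, a prime $q>e^{4B}$, and a large number $K_0$. The letters $c,C$ denote positive constants independent of $n$ and of the conductor.

## 3. Whittaker functions

### 3.1. The Whittaker transform

On $\mathbb R^m$ let $dx$ be $2^m$ times Lebesgue measure. Put $\operatorname{tr}x=\sum x_i$ and $\|x\|=\max|x_i|$, and write
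$$[u_1,\dots,u_l]=\exp\Big(-\pi\sum_{i<l}e^{2(u_i-u_{i+1})}\Big).$$
Starting from $\Psi_\emptyset=1$, define
$$\Psi_{(\mu,\nu)}(x)=\int_{\mathbb R^{m-1}}[x_1,y_1,x_2,\dots,y_{m-1},x_m]\,e^{\nu(\operatorname{tr}x-\operatorname{tr}y)}\Psi_\mu(y)\,dy. \tag{3.1}$$
Let $c(\mu)=\prod_{i<j}\Gamma_{\mathbb R}(\mu_i-\mu_j)$. We use four known facts.

(a) [St, GLO] $\Psi_\mu$ is entire and symmetric in $\mu$, and has at most exponential growth in $x$. With $\delta$ the modular character, $\delta^{1/2}(e^x)\Psi_\mu(x)$ is Jacquet's spherical Whittaker function on $GL_m(\mathbb R)$, multiplied by $\prod_{i<j}\Gamma_{\mathbb R}(1+\mu_i-\mu_j)$.

(b) [GLO] Let $\mathcal Q_s(x,y)=[x_1,y_1,\dots,x_m,y_m]e^{s(\operatorname{tr}x-\operatorname{tr}y)}$. When the arguments of the gamma functions have positive real part,
$$\int\mathcal Q_s(x,y)\Psi_\mu(x)\,dx=L_\infty(s,\mu)\Psi_\mu(y),\qquad \int\mathcal Q_s(x,y)\Psi_\mu(y)\,dy=L_\infty(s,-\mu)\Psi_\mu(x).$$

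(c) [W, Ko] The transform $\hat F(\mu)=\int F\Psi_{-\mu}\,dx$ is unitary from $L^2(\mathbb R^n)$ onto the symmetric functions in $L^2(i\mathbb R^n,d\mu)$, where
$$d\mu=\frac{dr_1\cdots dr_n}{(4\pi)^n\,n!\,|c(ir)|^2},\qquad \mu=ir.$$
Its inverse is $F=\int\hat F\Psi_\mu\,d\mu$.

(d) [Hs] $\Psi_\mu$ is an eigenfunction of $\nabla^2-8\pi^2\sum e^{2(x_i-x_{i+1})}$ with eigenvalue $\sum\mu_j^2$. For generic $\mu$,
$$\Psi_\mu=\sum_{w\in S_n}c(-w\mu)\Theta_{w\mu},\qquad \Theta_\mu(x)=\sum_\beta a_\beta(\mu)e^{\langle\mu+2\beta,x\rangle}.$$
Here $\beta$ runs over sums of simple roots $\alpha_i$, $a_0=1$, and $\langle\beta,\beta+\mu\rangle a_\beta=2\pi^2\sum_ia_{\beta-\alpha_i}$. In particular $|a_\beta(\mu)|\le a_\beta(0)$ when $\Re\mu$ is dominant.

The next identity contains formulas of Stade ($m=0$) and Bump ($l=m=1$).

**Lemma 3.1.** *Let $\mu\in i\mathbb R^{l+m+1}$, and let $\alpha\in\mathbb C^l$, $\beta\in\mathbb C^m$ have entries with positive real part. Then*
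$$\iint\Psi_\mu(x,0,x')\Psi_\alpha(x)\Psi_{-\beta}(x')\,dx\,dx'=\frac{\prod_iL_\infty(\alpha_i,\mu)\prod_jL_\infty(\beta_j,-\mu)}{\prod_{i,j}\Gamma_{\mathbb R}(\alpha_i+\beta_j)} .$$

*Proof.* Induct on $l+m$. Reversing and negating the variables exchanges $l$ and $m$, so assume $l\ge1$. Write $\mu=(\mu',\nu)$, expand $\Psi_\mu$ by (3.1), and integrate over $x,x'$ by (b). We obtain $\prod_i\Gamma_{\mathbb R}(\alpha_i+\nu)\prod_j\Gamma_{\mathbb R}(\beta_j-\nu)$ times
$$\iint\Psi_{\mu'}(y,y')\Psi_\alpha(y)\Psi_{-\beta}(y')\,[y_l,0,y'_1]\,dy\,dy'.$$
Expand $\Psi_\alpha(y)$ by (3.1) as an integral over $z\in\mathbb R^{l-1}$, and write
$$\Psi_{-\beta}(y')=\prod_j\Gamma_{\mathbb R}(\alpha_l+\beta_j)^{-1}\int\mathcal Q_{\alpha_l}(y',z')\Psi_{-\beta}(z')\,dz'.$$
The kernels combine to $\mathcal Q_{\alpha_l}((y,y'),(z,0,z'))$. Integrating over $(y,y')$ gives $L_\infty(\alpha_l,\mu')$ times the integral for $(l-1,m)$. The same calculation with the real parts of the parameters proves absolute convergence. ∎

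### 3.2. A bound uniform in the degree

Put $\Delta(r)=\sum_{i<j}|r_i-r_j|$ and $\operatorname{drop}(x)=\max_{i\le j}(x_i-x_j)$, and let $\rho(x)=\frac1n\sum_i(n+1-2i)x_i$.

**Lemma 3.2.** *For $r,x\in\mathbb R^n$ and $L\ge0$,*
$$|\Psi_{ir}(x)|\le(e^n\mathcal C(r))^{C_Ln}\exp\Big(-\frac\pi4\Delta(r)-Ln\operatorname{drop}(x)-\rho(x)\Big).$$

*Proof.* Iterating (3.1) gives an integral over a triangular array whose row $m$ has $m$ entries and whose top row is $x$. Draw an arrow from each entry of a bracket to the next. An arrow between rows $m$ and $m-1$ has *level* $m$, and $d$ denotes its tail minus its head.

Arrange that $|r_1|\le\dots\le|r_n|$, and put $\eta_m=(1+|r_m|)^{-1}$. At level $m$, translate all the $y_i$ in (3.1) by $i\vartheta$, where $|\vartheta|<\pi/4$, $\cos2\vartheta=\eta_m$ and $\vartheta r_m\le0$. This produces the factor
$$\exp\Big(-|\vartheta|\sum_{j<m}|r_m-r_j|\Big)\le\exp\Big(2m-\frac\pi4\sum_{j<m}|r_m-r_j|\Big).$$
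Hence $|\Psi_{ir}(x)|\le e^{Cn^2-\pi\Delta(r)/4}\int e^{-\mathcal E}$, where $\mathcal E=\pi\sum_{\rm arrows}\eta_me^{2d}$.

Fix $i<j$, put $l=j-i$, and choose $\beta$ uniformly in $[3/4,1]$. Consider the path of $2l$ arrows from $x_i$ to $x_j$ which, for $0\le s\le l$, lies $2\lceil\beta s\rceil-s$ rows below the top after $s$ steps and after $2l-s$ steps. It uses each level $O(1)$ times. A given arrow can be its $s$th step for only one $s$, and then with probability at most $4/s^*$, where $s^*=\min(s,2l+1-s)$. Let $\mathcal E_s$ be the part of $\mathcal E$ from possible $s$th steps. By concavity of the logarithm,
$$2(x_i-x_j)-C\log\mathcal C(r)\le\sum_{s=1}^{2l}\log\frac{4\mathcal E_s}{s^*}\le2l\log\frac{2e\mathcal E}{l^2}\le C\sqrt{\mathcal E}.$$
Therefore $Ln\operatorname{drop}(x)\le\mathcal E/2+C_Ln(n+\log\mathcal C(r))$.

It remains to bound $\int e^{-\mathcal E/2}$. At level $m$, attach $f=(m-i)/n$ to the arrow $x_i\to y_i$ and $f=i/n$ to $y_i\to x_{i+1}$. Then $\sum fd$ telescopes to $\rho(x)$, so
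$$e^{\rho(x)}\int e^{-\mathcal E/2}=\int\prod_{\rm arrows}\exp\big(fd-\tfrac\pi2\eta_me^{2d}\big).$$
Integrate the rows from the bottom. Each entry of row $m-1$ then occurs in two factors. Integrate the one with larger $f$ and bound the other by its supremum; this costs at most $Cn/(m\eta_m)$. The product of these costs is at most $e^{Cn^2}\mathcal C(r)^n$. ∎

### 3.3. Weights

Let $\xi(s)=s(s-1)\Gamma_{\mathbb R}(s)\zeta(s)$. Let $\mathsf b(\nu)$ be the Laplace transform of a fixed smooth even probability density supported in $[-1,1]$. Put
$$h_0(\mu)=\prod_{i\ne j}\xi\Big(2+\frac{\mu_i-\mu_j}2\Big),\qquad \mathfrak b(\mu)=\prod_j\mathsf b(\mu_j).$$
By Stirling's formula, if all $|\Re\mu_j|\le\frac12$ then
$$e^{-Cn^2}\le|h_0(\mu)|\,e^{\pi\Delta(\Im\mu)/4}\le(e^n\mathcal C(\mu))^{Cn}. \tag{3.2}$$
Also $|c(ir)|^{-2}\le(e^n\mathcal C(r))^{Cn}e^{\pi\Delta(r)/2}$.

The parameters of a unitary cusp form spherical at infinity satisfy $|\Re\mu_j|<\frac12$ and $\{\mu_j\}=\{-\bar\mu_j\}$. On this connected set $\mathfrak b$ is real. The function $h_0$ is real and nonzero there, hence positive.

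**Definition 3.3.** A *weight* is a function $h=h_0\mathfrak b^{mn}R$, where $1\le m\le B$ is an integer and $R$ is a symmetric polynomial with $|R(\mu)|\le(e^n\mathcal C(\mu))^{O(n)}$. Estimates for weights may depend on this implied constant and on $B$ and $q$.

Let $\mathcal K$ be the cone defined by
$$x_1+\dots+x_l\ge-Bnl,\qquad x_{n-l+1}+\dots+x_n\le Bnl\qquad(1\le l\le n).$$

**Lemma 3.4.** *Every weight equals $\hat F$ for a smooth $F$ supported in $\mathcal K$, with $|F(x)|\le e^{C_Ln^2-Ln\|x\|}$ for every $L\ge0$.*

*Proof.* Put $F=\int h\Psi_\mu\,d\mu$. By (d), $F(x)=(4\pi)^{-n}\int h(\mu)c(\mu)^{-1}\Theta_\mu(x)\,dr$. We have $\xi(2-\nu/2)=\xi(\nu/2-1)$ and
$$(\nu/2-1)\Gamma_{\mathbb R}(\nu/2-1)\Gamma_{\mathbb R}(\nu/2+2)=2^{-\nu/2}\nu\,\Gamma_{\mathbb R}(\nu).$$
So $h_0/c$ is polynomially bounded when $\Re\mu$ is dominant. Move the contour to $\Re\mu=s\lambda$, with $\lambda$ dominant, and let $s\to\infty$. This shows that $F(x)=0$ if $\langle\lambda,x\rangle+Bn\sum|\lambda_j|<0$, and hence outside $\mathcal K$.

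On $\mathcal K$ we have $\rho(x)\ge-Bn^2$ and $\operatorname{drop}(x)\ge\|x\|-Bn$. The bound follows from Lemma 3.2, (3.2), and the rapid decay of $\mathsf b(ir)$. Thus $\hat F$ is entire, and it equals $h$ by (c). ∎

## 4. A family of degree $2k+1$

### 4.1. The family

Let $G=GL_n$, with upper unipotent subgroup $U$ and standard generic character $\psi$. Let $H\cong GL_{2k}$ be the subgroup fixing the middle basis vector $e=e_{k+1}$ and the covector $e^*$. Let $w$ be the permutation matrix with $wgw^{-1}=\operatorname{diag}(g,1)$ for $g\in H$. We normalize measures by the Iwasawa decomposition, with self-dual measures on unipotent groups and $dx$ on the positive real torus.

Let $p>e^{3n}$ be a prime. At each finite place we choose a compact open subgroup $J_v$ and a character $\chi_v$ of it.

- For $v\ne p,q$, take $J_v=G(\mathbb Z_v)$ and $\chi_v=1$.
- At $p$, put $y=\operatorname{diag}(1_{k+1},p1_k)\in H$ and $J_p=yw^{-1}K_0(p)wy^{-1}$, where $K_0(p)$ has last row $\equiv(0,\dots,0,*)$. In blocks of sizes $(k,1,k)$,
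$$J_p\subset\begin{pmatrix}\mathbb Z_p&\mathbb Z_p&p^{-1}\mathbb Z_p\\p\mathbb Z_p&\mathbb Z_p^\times&\mathbb Z_p\\p\mathbb Z_p&p\mathbb Z_p&\mathbb Z_p\end{pmatrix}.$$
Let $\chi_p$ be a nontrivial character of the middle entry modulo $p$.
- At $q$, let $J_q$ consist of the matrices $(q^{i-j}x_{ij})$ with $x$ integral and upper unipotent modulo $q$. Put $\chi_q=\psi_q\big((x_{12}+\dots+x_{n-1,n}+x_{n1}/q)/q\big)$.

The family consists of the unitary cuspidal $\pi$ having a nonzero $O(n)$-fixed vector on which each $J_v$ acts by $\chi_v$. It is stable under twisting by $|\det|^{it}$.

At $p$ the vector is a translate of the newvector, and the conductor is $p$ [JPS1, Mat]. At $q$ the representation is simple supercuspidal, of conductor $q^{n+1}$, and the vector is unique up to scalars. Its Whittaker function is nonzero at $1$ and supported on $U\langle\Pi\rangle\mathbb Q_q^\times J_q$, where $\Pi$ is a monomial matrix whose permutation is an $n$-cycle and $\Pi^n$ is scalar [KL, AL]. Thus $Q=pq^{n+1}$. Let $\varphi_\pi$ be the vector with Whittaker function $\prod_vW_v$, where $W_\infty=\delta^{1/2}\Psi_\mu$ and $W_v(1)=1$ at finite places.

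For $F\in C_c^\infty(\mathbb R^n)$ define $f=\prod f_v$ as follows. At infinity, $f_\infty(ue^x\kappa)=\psi(u)\delta^{1/2}(e^x)F(x)$ for $\kappa\in O(n)$. At finite places, $f_v(uj)=\psi(u)\chi_v(j)$ on $UJ_v$, and $f_v=0$ elsewhere. The Poincaré series
$$\mathcal P(g)=\sum_{\gamma\in U(\mathbb Q)\backslash G(\mathbb Q)}f(\gamma g)$$
has compact support modulo $G(\mathbb Q)$, and it is cuspidal because of the condition at $q$. Unfolding gives $\langle\mathcal P,\varphi_\pi\rangle=\mathcal V\hat F(\mu)$, with $\mathcal V=\prod_v\operatorname{vol}(U\backslash UJ_v)$. So there is a positive measure $\omega$ on the family, independent of $F$, with
$$\mathcal P=\int\hat F(\mu)\varphi_\pi\,d\omega,\qquad\|\mathcal P\|_2^2=\mathcal V\int|\hat F|^2\,d\omega. \tag{4.1}$$

Let $\epsilon_\pi=\epsilon_p\epsilon_q$ be the root number. The function
$$\Lambda_\pi(t)=\epsilon_\pi^{-1/2}Q^{t/2}L_\infty(\tfrac12+t,\mu)L(\tfrac12+t,\pi)$$
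is real for imaginary $t$. Put $A_\pm(t)=Q^{\pm t/2}L_\infty(\frac12\pm t,\pm\mu)$ and $\zeta^{(q)}(s)=(1-q^{-s})\zeta(s)$. For $T=(t_1,\dots,t_{2k})$ define
$$M_\mu(T)=\sum_S\ \prod_{i\in S,\,j\in S'}\zeta^{(q)}(1+t_i-t_j)\prod_{i\in S}A_+(t_i)\prod_{j\in S'}A_-(t_j),$$
where $S$ runs over the $k$-element subsets of $\{1,\dots,2k\}$ and $S'$ is its complement. With $\varrho=1-1/q$ and $|t_j|\le1/16$, the residue theorem gives
$$M_\mu(T)=\frac{\varrho^{-k}}{k!}\oint_{|z_i|=1/8}\frac{\prod_{j}\Xi_z(t_j)}{\prod_{i\ne j}\zeta^{(q)}(1+z_i-z_j)}\prod_{i=1}^k\frac{A_+(z_i)}{A_-(z_i)}\frac{dz_i}{2\pi i}, \tag{4.2}$$
where $\Xi_z(t)=A_-(t)\prod_i\zeta^{(q)}(1+z_i-t)$.

**Theorem 4.1.** *For a weight $h$ with $m=B$, and $|t_j|\le1/16$,*
$$\int h(\mu)\prod_{j=1}^{2k}\Lambda_\pi(t_j)\,d\omega=\int h(\mu)M_\mu(T)\,d\mu+O(e^{Cn^2}p^{-n}).$$

### 4.2. Bessel's inequality

**Lemma 4.2.** *If $F$ is smooth, supported in $\mathcal K$, and decays faster than every exponential, then $\int|\hat F|^2d\omega\le\|F\|_2^2$.*

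*Proof.* By Fatou's lemma assume that $F$ has compact support. Unfold $\|\mathcal P\|_2^2$ into a sum over $\gamma\in U(\mathbb Q)\backslash G(\mathbb Q)/U(\mathbb Q)$. Only block antidiagonal $\gamma$ with scalar blocks can contribute [F], and we need $\gamma\in U(\mathbb A)g_1g_2^{-1}U(\mathbb A)$ with $g_1,g_2\in\operatorname{supp}f$. In particular $\det\gamma=\pm1$.

If $\gamma$ is not scalar, its lower left $l\times l$ minor is nonzero for some $l<n$. This minor is invariant under $U$ on both sides. It is integral at all finite places and divisible by $q^{l(n-l)}$. At infinity $g_1$ and $g_2$ have determinants of equal size, so the definition of $\mathcal K$ bounds the minor by $e^{2Bn\min(l,n-l)}<q^{l(n-l)}$. This is impossible.

The condition at $q$ excludes $\gamma=-1$. So $\|\mathcal P\|_2^2=\mathcal V\|F\|_2^2$, and we apply (4.1). ∎

### 4.3. An exact formula

**Proposition 4.3.** *If $F\in C_c^\infty$ is supported in $\|x\|<\log p$, then*
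$$\int\hat F(\mu)\prod_j\Lambda_\pi(t_j)\,d\omega=\int\hat F(\mu)M_\mu(T)\,d\mu.$$

*Proof.* By continuity take $T$ generic. Let $\sigma$ be the principal series of $H$ with exponents $T$, and define $\sigma_S,\sigma_{S'}$ on $GL_k$ similarly. Put $t_{S'}=\sum_{j\in S'}t_j$ and $U_H=U\cap H$. Whittaker models for $\sigma,\sigma_S,\sigma_{S'}$ are taken with the inverse of the standard character.

An *$S$-section* is a vector induced from the Whittaker model of $\sigma_S\otimes\sigma_{S'}$, regarded as a scalar function $D$ on $H(\mathbb Q_v)$. With $w_1=\left(\begin{smallmatrix}0&1_k\\1_k&0\end{smallmatrix}\right)\in H$, the analytically continued Jacquet integral
$$W'(g)=\int D\big(w_1\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)g\big)\psi(x_{k1})\,dx \tag{4.3}$$
identifies $S$-sections with the Whittaker model of $\sigma_v$.

Let $E$ be the Eisenstein series in $\sigma$ with Whittaker function $\prod W'_v$. For $v\ne p,q$, take $W_v'$ to be the normalized spherical function $W_v^0$. Take $W'_p(g)=W_p^0(gy)$; we choose $W'_q$ below. Let $D_{v,S}$ be the $S$-section corresponding to $W'_v$. We compute $\int_{H(\mathbb Q)\backslash H(\mathbb A)}\mathcal PE$ in two ways.

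*The spectral side.* The expansion (4.1) converges in the space of rapidly decreasing functions. By Rankin–Selberg unfolding, the period equals
$$\int\hat F\prod_vZ_v\,d\omega,\qquad Z_v=\int_{U_H\backslash H}W_v(wg)W'_v(g)\,dg.$$
Local integrals and Euler products are understood by analytic continuation. For $v\ne p,q$ we have $Z_v=\prod_jL_v(\frac12+t_j,\pi)$; at infinity this is Stade's formula.

*The geometric side.* A coset $\gamma H$ is determined by the vector $\mathbf v=\gamma e$ and covector $\mathbf v^*=e^*\gamma^{-1}$. Let $\mathbf v_j$ be the last nonzero entry of $\mathbf v$, and $\mathbf v^*_i$ the first nonzero entry of $\mathbf v^*$. These entries and their positions are invariant under $U$.

Suppose $f(\gamma g)\ne0$ for some $g\in H(\mathbb A)$. The condition at $p$ gives $i\le k+1\le j$. The finite places then show that $\mathbf v_j$ and $\mathbf v_i^*$ are integers, that $p\mid\mathbf v_j$ if $j>k+1$, and that $p\mid\mathbf v_i^*$ if $i<k+1$. The support of $F$ gives $|\mathbf v_j|,|\mathbf v_i^*|<p$. Hence $i=j=k+1$ and $\mathbf v_j\mathbf v_i^*=1$. The condition at $q$ gives $\mathbf v_j=1$, so $\gamma\in U(\mathbb Q)H(\mathbb Q)$.

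Only this orbit contributes. Since $\psi$ is trivial on the middle simple root of $H$, integrating $E$ over $U_H(\mathbb Q)\backslash U_H(\mathbb A)$ gives the Whittaker coefficient of its constant term along the $(k,k)$ parabolic. By Langlands' constant term formula and functional equation, that coefficient is $\sum_S\prod_vD_{v,S}$. The period is therefore
$$\sum_S\prod_v\mathcal O_v(S),\qquad\mathcal O_v(S)=\int_{U_H\backslash H}f_vD_{v,S}\,dg.$$

*The unramified places.* Put $\zeta_{v,S}=\prod_{i\in S,j\in S'}\zeta_v(1+t_i-t_j)$. For finite $v\ne p,q$, the Casselman–Shalika formula gives $\mathcal O_v(S)=\zeta_{v,S}$. At infinity, (a) gives
$$\mathcal O_\infty(S)=\zeta_{\infty,S}\iint F(x,0,x')\Psi_\alpha(x)\Psi_{-\beta}(x')\,dx\,dx',$$
with $\alpha=(s+t_i)_{i\in S}$, $\beta=(s-t_j)_{j\in S'}$ and $s=\frac12$. The differential equation in (d) and Lemma 3.2 show that $\hat F(ir)e^{\pi\Delta(r)/4}$ decays rapidly. For large $s$, Lemma 3.2 therefore lets us insert the inversion formula and apply Lemma 3.1. Continuing back to $s=\frac12$ gives
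$$\mathcal O_\infty(S)=\int\hat F(\mu)\prod_{i\in S}L_\infty(\tfrac12+t_i,\mu)\prod_{j\in S'}L_\infty(\tfrac12-t_j,-\mu)\,d\mu.$$

*The local functional equation.* At $p$ and $q$ we use [JPS2, Theorem 2.7] for $GL_n\times GL_k$. For Whittaker functions $W$ of $\pi_v$ and $W''$ of $\sigma_{S'}$, it reads
$$\int W\left(\begin{smallmatrix}1&0\\0&g\end{smallmatrix}\right)W''(g)|\det g|^{k/2}dg=\gamma(\tfrac12,\pi_v\times\sigma_{S'})\iint W\big(ww_1\left(\begin{smallmatrix}1&x\\0&g\end{smallmatrix}\right)\big)W''(g)|\det g|^{-k/2}dx\,dg. \tag{4.4}$$
The block matrices lie in $H$, and $g$ runs over $GL_k$ modulo its upper unipotent subgroup.

*The place $q$.* The double cosets $U\backslash G/J_q$ are represented by monomial matrices, uniquely modulo the diagonal part of $J_q$. The same is true for $H$. Since a nontrivial power of an $n$-cycle has no fixed point, it follows that $W_q=f_q$ on $H$, with support $U_H(J_q\cap H)$.

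Insert (4.3) in $Z_q$ and unfold, in the range where the integrals converge absolutely. This gives $\int W_q(ww_1g)D_{q,S}(g)\,dg$, taken over $H$ modulo the upper unipotent subgroup of $GL_k\times GL_k$. The double integral in (4.4) is an inner integral here. Replacing it by the left side of (4.4) produces $\mathcal O_q(S)$. Thus
$$\epsilon_q^kZ_q=q^{(n+1)t_{S'}}\mathcal O_q(S).$$
The common value $\kappa_q$ is independent of both $S$ and $\pi$.

We can arrange that $\kappa_q\ne0$. Let $B_H$ be the Borel subgroup of $H$, and $w_2$ the long Weyl element of $GL_k\times GL_k$. The character $\chi_q$ is trivial on $J_q\cap w_2^{-1}B_Hw_2$. So $\sigma_q$ has a vector supported on $B_Hw_2(J_q\cap H)$, equal to $1$ at $w_2$ and transforming by $\chi_q^{-1}$. Its Jacquet integral over $GL_k\times GL_k$ is a $\{1,\dots,k\}$-section $D$, and the Iwahori factorization shows that $D(1)$ is a positive volume. Define $W'_q$ from this $D$.

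*The place $p$.* Let $W^{\rm new}$ be the newvector with $W^{\rm new}(1)=1$, and put $W(g)=W^{\rm new}(gyw^{-1})$. Take $W''$ normalized spherical. After scaling $x$ and $g$ by $p$, the double integral in (4.4) is
$$p^{k^2/2+t_{S'}}\iint W^{\rm new}\begin{pmatrix}g&&\\x&1_k&\\&&1\end{pmatrix}W''(g)|\det g|^{-k/2}dx\,dg.$$
Right invariance under $U(\mathbb Z_p)$ and $GL_{n-1}(\mathbb Z_p)$ forces the rows of $x$ to be integral, starting with the last, and then removes them. The remaining integral is $L(\frac12,\pi_p\times\sigma_{S'})$ [Mat]. So the right side of (4.4) is $\epsilon_p^kp^{k^2/2}L(\frac12,\tilde\pi_p\times\tilde\sigma_{S'})$.

Letting $\Re t_j\to-\infty$ for $j\in S'$ gives $W(1)=\epsilon_p^kp^{k^2/2}$. Since $W_p=W/W(1)$,
$$Z_p=\epsilon_p^{-k}p^{-k^2/2}\prod_jL_p(\tfrac12+t_j,\pi).$$
On the other side, $U_H\backslash U_H(J_p\cap H)$ has volume $p^{-k^2}$, and $D_{p,S}(1)=\zeta_{p,S}\,p^{k^2/2-t_{S'}}$. Hence $\mathcal O_p(S)=\zeta_{p,S}\,p^{-k^2/2-t_{S'}}$.

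Equate the two sides, cancel $\kappa_qp^{-k^2/2}$, and multiply by $Q^{\sum t_j/2}$. ∎

### 4.4. Proof of Theorem 4.1

Write $h=\mathfrak b^n\hat F_1$, with $F_1$ as in Lemma 3.4. Take a smooth cutoff $0\le\chi\le1$ which equals $1$ for $\|x\|\le\frac13\log p$ and vanishes for $\|x\|\ge\frac12\log p$. Then $F_2=(1-\chi)F_1$ is supported in $\mathcal K$, and $\|F_2\|_2\le e^{C_Ln^2}p^{-Ln}$ for every $L$.

By the spherical Paley–Wiener theorem for convex supports [An], $\mathfrak b^n$ is the transform of a smooth bi-$O(n)$-invariant function supported on matrices with singular values in $[e^{-n},e^n]$. Such matrices have Iwasawa coordinates in $[-n,n]$. Convolution therefore gives a function $F$ supported in $\|x\|\le\frac12\log p+n$ with
$$\hat F=\mathfrak b^n\,\widehat{\chi F_1}=h-\mathfrak b^n\hat F_2.$$
Proposition 4.3 applies to $F$, and it remains to bound the two contributions of $F_2$.

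Phragmén–Lindelöf applied to $e^{nt^2}\Lambda_\pi(t)$ in $|\Re t|\le\frac32$ gives
$$|\Lambda_\pi(t)|\le(e^nQ\,\mathcal C(\mu))^C\exp\Big(-\frac\pi4\sum|\Im\mu_j|\Big)\qquad(|t|\le1).$$
Since $\Delta(r)\le2k\sum|r_j|$, (3.2) implies
$$\Big|\mathfrak b^n\prod_j\Lambda_\pi(t_j)\Big|\le e^{Cn^2}p^{Cn}|h_2|,\qquad h_2=h_0\mathfrak b^n\prod_j(4-\mu_j^2)^{Cn},$$
for a suitable integer $C$. By (4.2), $\mathfrak b^nM_\mu(T)$ satisfies the same bound. The function $h_2$ is a weight, so Lemmas 3.4 and 4.2 bound its $L^2$ norm by $e^{Cn^2}$ for both $d\omega$ and $d\mu$. By Cauchy–Schwarz and Lemma 4.2, each contribution is at most $e^{Cn^2}p^{Cn}\|F_2\|_2$. Take $L=C+1$. ∎

## 5. The main term

Write $\zeta^{(q)}(1+z)=\varrho\,\phi(z)/z$. Then $\phi(0)=1$, and $\log\phi$ is holomorphic and bounded on $|z|\le\frac34$, uniformly in $q$. The constants in this section do not depend on $B$ or $q$.

Let $\mathcal B$ be the space of bounded holomorphic functions on $|z|<\frac18$ vanishing at $0$, with the supremum norm. For $\Phi\in\mathcal B$ put
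$$\mathcal Z(\Phi)=\frac1{k!}\oint\prod_{i\ne j}\frac{z_i-z_j}{\phi(z_i-z_j)}\prod_{i=1}^k\frac{e^{\Phi(z_i)}}{z_i^{2k}}\frac{dz_i}{2\pi i}, \tag{5.1}$$
integrated over small circles. Let $\mathcal Z_0$ be the same integral with $\phi$ replaced by $1$.

### 5.1. Nonvanishing

**Lemma 5.1.** *If $N\ge Ck$ and $\|V\|\le cN$, then $\mathcal Z_0(Nz+V)\ne0$.*

*Proof.* Let $\Phi=Nz+V$ and $e^\Phi=\sum c_jz^j$. Andréief's identity gives $\mathcal Z_0=\det(c_{k+i-j})_{i,j\le k}$. If this vanishes, there are nonzero polynomials $f_1,f_2$ of degree less than $k$ with $f_1e^\Phi-f_2=O(z^{2k})$. Differentiating and eliminating $e^\Phi$, we find that $f=f_1f_2$ satisfies
$$\Phi'f\equiv f_1f_2'-f_1'f_2\pmod{z^{2k-1}}. \tag{5.2}$$

Use the norm of $L^2(\mathbb C,e^{-A|z|^2})$, with $A=512k$. Monomials are orthogonal, and multiplication by $z$ has norm at most $\frac1{16}$ in degrees below $2k$. So multiplication by $V'$ followed by truncation has norm at most $C\|V\|\le N/2$. If $a_j$ are the zeros of $f$, then (5.2) implies
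$$\frac N2\le\Big\|\sum_j\frac1{|z-a_j|}\Big\|_*,$$
where $\|\cdot\|_*$ is the $L^2$ norm for the probability measure proportional to $|f|^2e^{-A|z|^2}$. We show that the right side is $O(k)$.

Put $Y_s(z)=\prod_j\max(1,s/|z-a_j|)$. By Jensen's formula and convexity, $Y_s^2|f|^2e^{-A|z|^2}$ is at most $e^{As^2}$ times the mean of $|f|^2e^{-A|\cdot|^2}$ on the circle of radius $s$ about $z$. Integrating gives $\|Y_s\|_*^2\le e^{As^2}$. With $s_0=A^{-1/2}$, it follows that $\|Y_{s_0}\|_*\le2$ and that $\|\log Y_s\|_*\le CAs^2$ for $s\ge s_0$. Now sum the elementary inequality
$$\frac1d\le\frac1{s_0}\Big(\frac{s_0}d-1\Big)_++C+C\int_{s_0}^1\log^+\frac sd\,\frac{ds}{s^2}$$
over $d=|z-a_j|$. We get
$$\sum_j\frac1{|z-a_j|}\le\frac{Y_{s_0}}{s_0}+Ck+C\int_{s_0}^1\log Y_s\,\frac{ds}{s^2},$$
whose norm is $O(k)$. ∎

**Proposition 5.2.** *For suitable $C,c$, the function $\mathcal Z$ has no zero on the convex set*
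$$\mathcal U=\{Nz+V:\ N\ge Ck,\ \|V\|\le cN\}.$$
*There $|\mathcal Z|\ge e^{-Ck^2}$, and the derivatives of $\mathcal F=\log\mathcal Z$ satisfy $\|\mathcal F'\|\le Ck^2/N$ and $\|\mathcal F''\|\le Ck^2/N^2$.*

*Proof.* We decrease $c$ and increase $C$ as needed. Integrating over $|z_i|=k/N$ gives, for every $V\in\mathcal B$,
$$|\mathcal Z_0(Nz+V)|\le(N/k)^{k^2}\exp\big(Ck^2(1+\|V\|/N)\big). \tag{5.3}$$
The hook formula for the $k\times k$ square gives $\mathcal Z_0(Nz)\ge(N/2k)^{k^2}$. By Lemma 5.1 and Borel–Carathéodory, $\mathcal F_0=\log\mathcal Z_0$ equals $k^2\log(N/k)+O(k^2)$ and satisfies the stated derivative bounds.

Expanding in powers of $z$, write
$$-\log\phi(z-z')=-\log\phi(z)-\log\phi(-z')+\sum_{a\ge1}e_a(z)\tilde e_a(z').$$
Here $e_a$ is a multiple of $z^a$, and $e_a,\tilde e_a\in\mathcal B$ have norms $O(2^{-a/2})$. Terms with $a\ge2k$ do not affect the residue (5.1). If $g_a$ are independent standard complex Gaussians, then
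$$\mathcal Z(\Phi)=\mathbb E\,\mathcal Z_0(\tilde\Phi+\mathcal G),\qquad\tilde\Phi=\Phi-k\log\big(\phi(z)\phi(-z)\big),\quad \mathcal G=\sum_{a<2k}(g_ae_a+\bar g_a\tilde e_a).$$
Also $\mathbb Ee^{c\|\mathcal G\|^2}\le2$. The contraction principle in the ball of radius $k$ about $\tilde\Phi$ gives a solution of
$$\Phi^*=\tilde\Phi+\sum_a(x_ae_a+\tilde x_a\tilde e_a),\qquad x_a=\mathcal F_0'(\Phi^*)\tilde e_a,\quad\tilde x_a=\mathcal F_0'(\Phi^*)e_a.$$
Translate $g_a$ and $\bar g_a$ independently by $x_a$ and $\tilde x_a$. This is valid because the integrand is a polynomial. We obtain
$$\mathcal Z(\Phi)=\mathcal Z_0(\Phi^*)e^{-\sum x_a\tilde x_a}\ \mathbb E\Big[\frac{\mathcal Z_0(\Phi^*+\mathcal G)}{\mathcal Z_0(\Phi^*)}e^{-\mathcal F_0'(\Phi^*)\mathcal G}\Big].$$
The bracket differs from $1$ by at most $\exp(Ck^2\|\mathcal G\|^2/N^2)-1$. This follows from Taylor's theorem if $\|\mathcal G\|\le cN$, and from (5.3) otherwise. So its expectation is $1+O(k^2/N^2)$. Hence $\mathcal Z\ne0$ and $\log|\mathcal Z|=k^2\log(N/k)+O(k^2)$. Apply Borel–Carathéodory once more. ∎

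### 5.2. Power sums

Let $\langle X\rangle$ denote (5.1) with a factor $X(z)$ inserted, divided by $\mathcal Z(\Phi)$. For $a\in\mathbb Z$ put $s_a=\sum_iz_i^a$.

**Lemma 5.3.** *Let $\Phi=Nz+V$, with $N\ge Ck$ and $V$ holomorphic and bounded by $cN$ on $|z|\le\frac14$. For suitable absolute constants $C_1,\varepsilon_1,C_2$, put*
$$\lambda_a=C_1n8^{-a}\quad(a\ge0),\qquad\lambda_{-a}=\varepsilon_1nL^a/a^2\quad(a\ge1),\qquad L=C_2N/n.$$
*Suppose that $m$ of the indices $a_i$ are nonnegative, the others sum to $-J$, and $m+2J\le n^{1/4}$. Then $|\langle\prod s_{a_i}\rangle|\le\prod\lambda_{a_i}$.*

*Proof.* For $J=0$, use $s_0=k$ and apply Cauchy's inequality to $\mathcal Z(\Phi+\sum x_i(8z)^{a_i})/\mathcal Z(\Phi)$ on $|x_i|=1/n$. By Proposition 5.2 this quotient is at most $e^{Cm}$.

We induct on $J$. Expand
$$\Phi'(z)=\sum\Phi_az^a,\qquad \frac{\phi'}{\phi}(z-z')-\frac{\phi'}{\phi}(z'-z)=\sum\phi_{ab}z^az'^b.$$
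Then $\sum|\Phi_a|8^{-a}\le CN$ and $\sum|\phi_{ab}|8^{-a-b}\le C$. For a monomial $Y$ and $j\ge1$, integration by parts along $\partial=\sum z_i^{1-j}\partial_{z_i}$ gives
$$2k\langle s_{-j}Y\rangle=\Big\langle\Big(-\sum_{a=1}^{j-1}s_{-a}s_{a-j}+\sum_a\Phi_as_{a+1-j}-\sum_{a,b}\phi_{ab}s_{a+1-j}s_b\Big)Y+\partial Y\Big\rangle, \tag{5.4}$$
where $\partial s_a=as_{a-j}$. All monomials on the right satisfy the size condition.

A monomial with an index exceeding $3k$ has zero residue. So there is a largest ratio $\mathfrak m$ of $|\langle\prod s_{a_i}\rangle|$ to $\prod\lambda_{a_i}$ among the allowed monomials with the given $J$. Apply (5.4) to a maximizer and divide by its proposed bound. Each term on the right is at most $\max(\mathfrak m,1)$ times the following quantity.

- For the first sum, $C\varepsilon_1n$.
- For the next two sums, $C(N+n)/L$, with $C$ depending on $C_1$ and $\varepsilon_1$. This uses $\lambda_{a+1-j}\le C8^{-a}\lambda_{-j}/L$.
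- For $\partial Y$, $C(m+J^3/n)$.

Choose $\varepsilon_1$ small and then $C_2$ large. The total is at most $k$, so $2\mathfrak m\le\max(\mathfrak m,1)$. ∎

We now relate this to (4.2). Put
$$v_r(z)=\log\frac{\Gamma_{\mathbb R}(\frac12+z+ir)\,\Gamma_{\mathbb R}(\frac12-ir)}{\Gamma_{\mathbb R}(\frac12-z-ir)\,\Gamma_{\mathbb R}(\frac12+ir)}.$$
For real $r$ and $|z|\le\frac14$ we have $v_r(z)=z\log(1+|r|)+O(1)$. For $r\in\mathbb R^n$ set
$$\Phi_{\theta,r}(z)=n\theta z+\sum_jv_{r_j}(z)+2k\log\phi(z).$$
If $\theta\in\mathbb C$ is within distance $1$ of $[K_0,\infty)$, the preceding results apply with $N=n\Re\theta+\log\mathcal C(r)$. When $Q=e^{n\theta}$, (4.2) gives
$$M_{ir}(0)=\varrho^{k^2}|L_\infty(\tfrac12,ir)|^{2k}\mathcal Z(\Phi_{\theta,r}). \tag{5.5}$$

For a function $\Lambda$ nonzero at $0$, define $P_j(\Lambda)$ by
$$\log\frac{\Lambda(t)}{\Lambda(0)}=-\sum_{j\ge1}P_j\frac{t^j}j.$$
A *statistic* is a product $X=P_{j_1}\cdots P_{j_m}$ with all $j_i\ge2$ and $J=\sum j_i\le n^{1/5}$. For $j\ge2$,
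$$P_j(\Xi_z)=-s_{-j}+\sum_{a\ge0}d_{j,a}s_a+d_j,\qquad\sum_a|d_{j,a}|8^{-a}\le C^j,\quad|d_j|\le C^jn,$$
with coefficients independent of $\theta$. Lemma 5.3 therefore gives
$$|\langle X(\Xi_z)\rangle_{\theta,r}|\le n^m(CN/n)^J, \tag{5.6}$$
where the subscript means that $\Phi=\Phi_{\theta,r}$.

## 6. Varying the conductor

Call $\theta\ge K_0$ *admissible* if $e^{n\theta}=pq^{n+1}$ with $p$ prime. Fix $K_1>K_0+1$. By the prime number theorem, every point of $[K_0,K_1]$ is within $e^{-c\sqrt n}$ of an admissible point on each side.

### 6.1. The measures

We need averages that are holomorphic in $\theta$. The obstacle is that the integral of (5.5) over $r$ might vanish for complex $\theta$. We choose the weight to cancel the linear part of its dependence on $\sum v_{r_j}$.

Up to a constant, the density of $h_0\mathfrak b^{Bn}|L_\infty(\frac12,\mu)|^{2k}d\mu$ is
$$\mathcal W_0(r)=\prod_{i<j}\kappa(r_i-r_j)\prod_j\mathsf b(ir_j)^{Bn}|\Gamma_{\mathbb R}(\tfrac12+ir_j)|^{n-1}.$$
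Here $\kappa(r)=|\xi(2+ir/2)/\Gamma_{\mathbb R}(ir)|^2$ is $r^2$ times a smooth positive function, and
$$\kappa(r)\asymp\min(1,r^2)(1+|r|)^6e^{\pi|r|/4}. \tag{6.1}$$
Let $\varepsilon=1/100$, and let $\mathbb E_0$ denote the average with density proportional to $\mathcal W_0$ on the box $\|r\|\le\varepsilon$.

On the ordered part of the box, which is convex, the Hessian of $-\log\mathcal W_0$ is at least $(cB-C)n\ge n$. Gaussian concentration [Le] shows that a $1$-Lipschitz symmetric function is subgaussian with variance parameter $1/n$. Apply this to the Taylor coefficients of
$$Y=\sum_jv_{r_j}-\mathbb E_0\sum_jv_{r_j}\in\mathcal B.$$
Their Lipschitz constants are $O(4^a\sqrt n)$, so $\mathbb E_0e^{c\|Y\|^2}\le2$.

Put $\Phi_\theta=\mathbb E_0\Phi_{\theta,r}$ and
$$\mathcal D_\theta=\mathcal F(\Phi_\theta+Y)-\mathcal F(\Phi_\theta)-\mathcal F'(\Phi_\theta)Y.$$
Proposition 5.2 gives $|\mathcal D_\theta|\le C\|Y\|^2/K_0^2$. For $\theta$ within distance $1$ of $[K_0,K_1]$, we may therefore assume
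$$|\mathbb E_0e^{\mathcal D_\theta}|\ge\tfrac12,\qquad\mathbb E_0|e^{\mathcal D_\theta}|^2\le2. \tag{6.2}$$

Now let $\theta$ be real. The function $\ell(r)=\mathcal F'(\Phi_\theta)v_r$ of one variable is holomorphic and bounded by $n$ on $|r|\le\frac18$. It is real for real $r$. Indeed, $\mathcal Z(2k\log\phi+V)$ is real whenever $V$ is imaginary on the imaginary axis: in the corresponding sum over $S$, with $T$ imaginary and $A_\pm=e^{\pm V/2}$, conjugation exchanges $S$ and $S'$.

Let $R_\theta$ be the Taylor polynomial of $e^{-\ell/2}$ of degree $n$. It has real coefficients, and Cauchy's inequality gives
$$|R_\theta(r)|\le e^{n/2}(1+8|r|)^n,\qquad R_\theta(r)=e^{-\ell(r)/2}(1+O(e^{-n}))\quad(|r|\le\varepsilon). \tag{6.3}$$
The weight $h=h_0\mathfrak b^{Bn}\prod_jR_\theta(-i\mu_j)^2$ is nonnegative on the family, including its nontempered members. For admissible $\theta$, let $\mathbb P_\theta$ be the probability measure proportional to
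$$h(\mu)\Lambda_\pi(0)^{2k}\,d\omega,$$
and write $\mathbb E_\theta$ for its expectation. Put $\tau=\frac1n\sum\Im\mu_j=\frac1{in}\sum\mu_j$.

**Proposition 6.1.** *For large $n$ the measure $\mathbb P_\theta$ is well defined. For each statistic $X$ there is a function $g_X$, holomorphic within distance $1$ of $[K_0,K_1]$, with $|g_X(\theta)|\le n^m(C|\theta|)^J$ and*
$$\mathbb E_\theta X(\Lambda_\pi)=g_X(\theta)+O(e^{-n/2})$$
*at admissible $\theta\le K_1$. The constant $C$ is absolute. Also $\mathbb E_\theta\tau^{2j}\le n^{-j}$ for $1\le j\le n^{1/5}$.*

*Proof.* Put $\mathcal W(r)=\mathcal W_0(r)\prod_jR_\theta(r_j)^2\,\mathcal Z(\Phi_{\theta,r})$. We claim that for fixed $r_2,\dots,r_n$,
$$\int_{|r_1|>\varepsilon}|\mathcal W|(1+|r_1|)^n\,dr_1\le e^{-2n}\int_{|r_1|\le\varepsilon}|\mathcal W|\,dr_1. \tag{6.4}$$
Let $\lambda=\sup_{|r|\ge\varepsilon}|\mathsf b(ir)|<1$, and choose $\varepsilon'\le\varepsilon$ with $\mathsf b(ir)\ge\sqrt\lambda$ for $|r|\le\varepsilon'$. Divide both integrals by the factors independent of $r_1$, by $\prod_{j>1}(1+|r_j|)^6e^{\pi|r_j|/4}$, and by the value of $|\mathcal Z|$ at $r_1=0$.

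By Proposition 5.2, the resulting quotient of values of $|\mathcal Z|$ and its inverse are at most $(2+|r_1|)^{Cn}$. The gamma factor cancels the exponential growth in (6.1). So the left integral is at most $C^n\lambda^{(B-1)n}$. The integral on the right is at least
$$C^{-n}\lambda^{Bn/2}\int_{|r_1|\le\varepsilon'}\prod_{j>1}\min(1,|r_1-r_j|^2)\,dr_1\ge C^{-n}\lambda^{Bn/2},$$
by Jensen's inequality. These constants are independent of $B$ and $q$, so a large $B$ gives (6.4).

Applying (6.4) to each coordinate shows that the complement of the box has relative mass $O(e^{-n})$ for $|\mathcal W|$. This remains true with the extra factor $\prod_{|r_j|>\varepsilon}(1+|r_j|)^n$, which absorbs the dependence of (5.6) on $r$. On the box, (6.3) gives
$$\mathcal W=\text{constant}\cdot\mathcal W_0\,e^{\mathcal D_\theta}\big(1+O(ne^{-n})\big).$$
The constant has modulus at least $e^{-Cn^2}$. So does the integral of $\mathcal W_0$ over the box, again by Jensen's inequality. By (6.2), the main term of Theorem 4.1 at $T=0$ has modulus at least $e^{-Cn^2}$. For large $K_0$ the error is smaller by a factor $e^{-n^2}$. Thus $\mathbb P_\theta$ is defined.

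By Newton's identities, $\Lambda(0)^{2k}X(\Lambda)$ is a homogeneous polynomial of degree $2k$ in the Taylor coefficients of $\Lambda$. It is divisible by $\Lambda(0)$, and its coefficients have absolute sum $e^{O(J)}$. We may therefore take Taylor coefficients in Theorem 4.1 and (4.2), losing a factor $e^{O(n)}$ in the error. This gives the asserted formula with
$$g_X(\theta)=\frac{\mathbb E_0\big[e^{\mathcal D_\theta}\langle X(\Xi_z)\rangle_{\theta,r}\big]}{\mathbb E_0e^{\mathcal D_\theta}}.$$
Holomorphy and the bound follow from (5.6) and (6.2).

Finally apply Theorem 4.1 to the weight $h\tau^{2j}$. By symmetry $\mathbb E_0\tau=0$, and $\tau$ has Lipschitz constant $n^{-1/2}$. Concentration and (6.2) give $\mathbb E_\theta\tau^{2j}\le(Cj/n^2)^j+O(e^{-n/2})$. ∎

### 6.2. Gaps cannot close abruptly

Assume GRH. Hadamard's factorization gives $P_j(\Lambda_\pi)=\sum_\gamma(i\gamma)^{-j}$ for $j\ge2$. Hence
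$$\mathbb E_\theta\sum_\gamma\gamma^{-2j}\le2n(C\theta)^{2j}\qquad(2j\le n^{1/5}).$$
By Markov's inequality there is an absolute $c_0>0$ such that
$$\mathbb P_\theta\big(\text{some }|\gamma|<c_0/\theta\big)\le e^{-n^{1/5}}. \tag{6.5}$$
Define $u_0=c_0/(K_0+1)$ and $c_1=c_0/K_1$. Call an interval *empty* if it contains no ordinate.

**Lemma 6.2.** *Fix compact intervals $I_1,\dots,I_m$ and bounded open intervals $I'_i\supset I_i$, with $I_1\subset(-u_0,u_0)$. Let $\mathcal A$ be the event that some $I_i$ is empty, and $\mathcal A'$ the event that some $I_i'$ is empty. Suppose $n$ is large and*
$$\mathbb P_\theta(\mathcal A\setminus\mathcal A')\le e^{-n^{1/6}}$$
*for all admissible $\theta\le K_1$. Then $\mathbb P_\theta(\mathcal A)\ge\frac12$ for all such $\theta$.*

*Proof.* Constants here may depend on the intervals and on $K_1$. By the Weierstrass theorem there are real polynomials $f_i$ in $1/\gamma$, without constant term, such that for $|\gamma|\ge c_1$,
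$$f_i^2\le2,\qquad f_i^2\ge1\ \text{on }I_i,\qquad f_i^2\le2^{-m}e^{-3}\ \text{outside }I'_i.$$
For $\log^2n\le j\le n^{1/6}$ put
$$X_j=\prod_{i=1}^m\sum_\gamma f_i(\gamma)^{2j}\ge0.$$
This is a combination of statistics with $m$ factors and $J=O(j)$, whose coefficients have absolute sum $e^{O(j)}$. Proposition 6.1 gives a constant $A$ and holomorphic functions $g_j$ with
$$\mathbb E_\theta X_j=g_j(\theta)+O(e^{-n/3}),\qquad|g_j|\le e^{Aj},\qquad\mathbb E_\theta X_j^2\le e^{2Aj}.$$

Suppose $(-c_1,c_1)$ is empty. If $\mathcal A$ fails then $X_j\ge1$. If $\mathcal A'$ holds then $X_j\le Ce^{-3j}(\sum\gamma^{-2})^m$, and the last factor has expectation $O(n^m)$. Write $\mathfrak p(\theta)=1-\mathbb P_\theta(\mathcal A)$. By (6.5), the hypothesis, and Cauchy–Schwarz,
$$\mathfrak p(\theta)-e^{-n^{1/6}}\le\mathbb E_\theta X_j\le e^{-2j}+e^{Aj}\big(\mathfrak p(\theta)+2e^{-n^{1/6}}\big)^{1/2}. \tag{6.6}$$

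Suppose $\mathfrak p\le e^{-\lambda}$ at the admissible points of $[K_0,\theta_0]$, where $K_0+1\le\theta_0\le K_1$ and $n^{1/7}\le\lambda\le n^{1/6}$. Take $j=\lfloor\lambda/(2A+6)\rfloor$. Then (6.6) gives $g_j=O(e^{-2j})$ at those points. By their spacing and Cauchy's bound for $g_j'$, we have $|g_j|\le e^{-j}$ on all of $[\theta_0-1,\theta_0]$.

Apply the two-constants theorem in the unit disc about $\theta_0$, slit along this segment. The harmonic measure of the slit tends to $1$ at its tip. So $|g_j|\le e^{-j/2}$ on $[\theta_0,\theta_0+\eta]$, where $\eta>0$ depends only on $A$. The left side of (6.6) now gives $\mathfrak p\le e^{-j/3}$ at the admissible points up to $\min(\theta_0+\eta,K_1)$.

Each such step advances $\theta_0$ by $\eta$ and divides $\lambda$ by a bounded factor. By (6.5) we can start with $\theta_0=K_0+1$ and $\lambda=n^{1/6}$. The number of steps needed to reach $K_1$ is independent of $n$. ∎

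### 6.3. Proofs of Theorems 2.1 and 2.2

Take $K_1=\max(K_0,K(a))+2$. By Lemma 2.3, if $\theta>K_1-1$ is admissible, no member of the family has an empty closed interval of length $a$. So the hypothesis of Lemma 6.2 cannot hold if all the $I_i$ have length at least $a$.

*Proof of Theorem 2.1.* If $(-c_1,c_1)$ is empty, Lemma 2.3 at $t=0$ shows that at least half of the $\mu_j$ have modulus at most $e^{2K(c_1)}$. Applying the lemma again, there is $T_0$, independent of $n$, such that every empty closed interval of length at least $a$ has its center in $[-T_0,T_0]$.

Choose a finite grid of mesh $(b-a)/4$ which contains $0$ and extends over $[-T_0,T_0]$. About each grid point take the closed interval $I_i$ of length $a$ and the open interval $I'_i$ of length $(a+b)/2$. Let $I_1$ be centered at $0$.

Suppose no $L$-function of degree $n$ has its largest gap in $[a,b]$. If $\mathcal A$ holds, the largest gap is at least $a$, hence greater than $b$. If also $(-c_1,c_1)$ is empty, that gap contains some $I'_i$. By (6.5) the hypothesis of Lemma 6.2 holds, which is impossible for large $n$. ∎

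*Proof of Theorem 2.2.* Fix $0<\eta<\min(c_1,(b-a)/4)$, and take
$$m=1,\qquad I_1=[0,a+\eta],\qquad I'_1=(-c_1,b-\eta).$$
By (6.5) and the last assertion of Proposition 6.1, outside an event of probability $e^{-n^{1/6}}$ the interval $(-c_1,c_1)$ is empty and $|\tau|<\eta$. The normalized twist of $\pi$ has ordinates $\gamma+\tau$.

Suppose no normalized $L$-function of degree $n$ has $\gamma_1\in[a,b]$. Outside the exceptional event, if $I_1$ is empty then the normalized twist has $\gamma_1>a$, and hence $\gamma_1>b$. So $I'_1$ is empty. Again the hypothesis of Lemma 6.2 holds, which is impossible for large $n$. ∎

## References

[AL] M. Adrian and B. Liu, *Some results on simple supercuspidal representations of $GL_n(F)$*, J. Number Theory 160 (2016).

[AW] N. Alon and F. Wei, *The limit points of the top and bottom eigenvalues of regular graphs*, preprint, 2023.

[An] J.-P. Anker, *The spherical Fourier transform of rapidly decreasing functions*, J. Funct. Anal. 96 (1991).

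[BB] J. Beineke and D. Bump, *Moments of the Riemann zeta function and Eisenstein series I*, J. Number Theory 105 (2004).

[B+] J. Bober, J. B. Conrey, D. W. Farmer, A. Fujii, S. Koutsoliotas, S. Lemurell, M. Rubinstein and H. Yoshida, *The highest lowest zero of general $L$-functions*, J. Number Theory 147 (2015), 364–373; arXiv:1211.5996.

[Br] F. Brumley, *Effective multiplicity one on $GL_N$ and narrow zero-free regions for Rankin–Selberg $L$-functions*, Amer. J. Math. 128 (2006).

[CCM] E. Carneiro, V. Chandee and M. Milinovich, *A note on the zeros of zeta and $L$-functions*, Math. Z. 281 (2015).

[CGTV] C.-F. Chen, J. Garza-Vargas, J. Tropp and R. van Handel, *A new approach to strong convergence*, arXiv:2405.16026.

[CFKRS] J. B. Conrey, D. W. Farmer, J. P. Keating, M. O. Rubinstein and N. C. Snaith, *Integral moments of $L$-functions*, Proc. London Math. Soc. 91 (2005).

[F] S. Friedberg, *Poincaré series for $GL(n)$*, Math. Z. 196 (1987).

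[GLO] A. Gerasimov, D. Lebedev and S. Oblezin, *Baxter operator and Archimedean Hecke algebra*, Comm. Math. Phys. 284 (2008).

[GV] F. Götze and M. Venker, *Local universality of repulsive particle systems and random matrices*, Ann. Probab. 42 (2014).

[Ha] R. R. Hall, *The behaviour of the Riemann zeta-function on the critical line*, Mathematika 46 (1999).

[Hs] M. Hashizume, *Whittaker functions on semisimple Lie groups*, Hiroshima Math. J. 12 (1982).

[JPS1] H. Jacquet, I. Piatetski-Shapiro and J. Shalika, *Conducteur des représentations du groupe linéaire*, Math. Ann. 256 (1981).

[JPS2] H. Jacquet, I. Piatetski-Shapiro and J. Shalika, *Rankin–Selberg convolutions*, Amer. J. Math. 105 (1983).

[JN] S. Jana and R. Nunes, *Moments of $L$-functions via a relative trace formula*, arXiv:2309.06461.

[Jo] K. Johansson, *On fluctuations of eigenvalues of random Hermitian matrices*, Duke Math. J. 91 (1998).

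[KL] A. Knightly and C. Li, *Simple supercuspidal representations of $GL(n)$*, Taiwanese J. Math. 19 (2015).

[Ko] K. K. Kozlowski, *Unitarity of the SoV transform for the Toda chain*, Comm. Math. Phys. 334 (2015).

[Le] M. Ledoux, *The Concentration of Measure Phenomenon*, AMS, 2001.

[Ma] M. Magee, *The limit points of the bass notes of arithmetic hyperbolic surfaces*, preprint, 2024.

[Mat] N. Matringe, *Essential Whittaker functions for $GL(n)$*, Doc. Math. 18 (2013).

[M] S. D. Miller, *The highest lowest zero and other applications of positivity*, Duke Math. J. 112 (2002).

[St] E. Stade, *On explicit integral formulas for $GL(n,\mathbb R)$-Whittaker functions*, Duke Math. J. 60 (1990); *Mellin transforms of $GL(n,\mathbb R)$ Whittaker functions*, Amer. J. Math. 123 (2001).

[T] M. Tsuzuki, *Hecke–Maass cusp forms on $PGL_n$ of large levels with non-vanishing central $L$-values*, Int. Math. Res. Not. (2021).

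[W] N. Wallach, *Real Reductive Groups II*, Academic Press, 1992, Chapter 15.
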